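\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[The degree of a hidden Markov measure]{Transition classes and the degree of a hidden Markov measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree of a hidden Markov measure is the least degree of a factor code that carries some Markov measure onto it. Boyle and Petersen asked how to determine this number and how to construct a Markov measure attaining it. We answer both questions. The degree is finite exactly when the weights of the transition classes of a given presentation satisfy a family of quadratic identities. It then equals the number of distinct predictions made by these classes, and an explicit Markov chain attains it. For rational data the degree is computable in polynomial space, and deciding whether it equals one is PSPACE-complete.
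\end{abstract}

\maketitle

\section{Introduction}

A hidden Markov measure is the image $\nu=\pi\mu$ of a Markov measure $\mu$ on an irreducible SFT (shift of finite type) under a factor code $\pi$. Much of the difficulty of such measures comes from infinite-to-one codes. If $\pi$ is finite-to-one, then $\nu$ has the entropy of $\mu$, which is given by a finite formula. For general $\pi$ no such formula is known, and the problem goes back to Blackwell \cite{Bla}.

One measure has many presentations, and an infinite-to-one presentation may conceal a finite-to-one one. The \emph{degree} (or sofic degree) $\deg\nu\in\{1,2,\dots,\infty\}$ is the least degree of a factor code that sends a Markov measure to $\nu$. In \cite[Problem 2.5]{BP}, Boyle and Petersen posed two questions about it. How can $\deg\nu$ be determined? When it is finite, how can one construct a Markov measure and a code of that degree?

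They illustrated the problem with two examples. A measure of Blackwell has infinite degree, by a result of Marcus, Petersen and Williams \cite{MPW}, and a measure of Walters has degree two. The narrower question of whether $\nu$ is itself Markov is well understood (see \cite{BP} and the recent account \cite{BJGMP}). To our knowledge, no general method for the degree was available.

The closest general results concern weighted automata over number fields. Bell and Smertnig characterized the series computed by unambiguous automata and showed that this property is decidable \cite{BS1,BS2}. Puch and Smertnig did the same for finite ambiguity when the transition matrices are invertible \cite{PS}. Jecker, Mazowiecki and Purser gave a pumping criterion and a polynomial space algorithm for unambiguity, for input automata that are polynomially ambiguous \cite{JMP}. For an irreducible graph, that hypothesis says that the labelling is already finite-to-one. These results count the runs of an automaton with arbitrary weights, and they do not address Markov chains or the degree of a code.

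Our starting point is the decomposition theorem of Yoo \cite{Yoo}. He marks each occurrence of a minimal transition block with the symbol through which the hidden path can be routed. This splits a factor code into a code of class degree one followed by a finite-to-one code, and Tuncel's theorem controls measures across the second code. We follow the same plan. Tuncel's theorem shows that finiteness of the degree passes to the intermediate shift, where a single transition class can be studied alone. There we show that finite degree forces the probability of a repeated word to decay exactly geometrically.

The first main result, Theorem~\ref{thm:main}, says that this condition is also sufficient, computes the degree, and constructs a chain attaining it. In particular, a finite degree divides the class degree of every presentation. The second, Theorem~\ref{thm:pspace}, determines the complexity of the problem. The table summarizes the situation.

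\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & measures covered & what is determined \\
\hline
\cite{MPW,BP} & particular examples & degree $\infty$, degree $2$ \\
\cite{BP} & all & whether $\nu$ is Markov \\
this paper & all & the degree, and a chain attaining it \\
\hline
\end{tabular}
\end{center}

Some other ingredients are also borrowed. The form of our criterion, and its test in polynomial space, follow \cite{JMP}. Bounding the number of exponential terms along a family of words is a device of \cite{PS}. The optimal chain combines Blackwell's filter with a finite look-ahead, as in Sch\"utzenberger's bimachines \cite{Sch}. Positivity takes the place of the Diophantine tools of \cite{BS1,PS} and of the ambiguity hypothesis of \cite{JMP}.

Section~\ref{sec:def} fixes notation, and Section~\ref{sec:dec} gives the decomposition in the form we need. Section~\ref{sec:nec} derives the necessary condition. The two main results are proved in Sections~\ref{sec:main} and~\ref{sec:comp}.

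\section{Definitions}
\label{sec:def}

We refer to \cite{LM} for symbolic dynamics. As in \cite{BP}, a Markov measure is an invariant, fully supported Markov measure of some finite order on an irreducible SFT. The degree of a finite-to-one factor code is the number of preimages of a doubly transitive point, and an infinite-to-one code has degree $\infty$. After recoding the domain, every pair $(\mu,\pi)$ takes the following form.

\begin{definition}
A \emph{presentation} with $n$ states is a family of nonnegative $n\times n$ matrices $M(a)$, indexed by a finite alphabet, whose sum $P$ is irreducible and stochastic. Its graph has an edge labelled $a$ from $p$ to $q$ when $M(a)_{pq}>0$. Put $M(a_1\cdots a_k)=M(a_1)\cdots M(a_k)$. The presented measure is given by
\[ \nu[w]=\lambda M(w)\one, \]
where $\lambda$ is the stationary probability vector of $P$ and $\one$ is the column of ones. We write $Y$ for the support of $\nu$.
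\end{definition}

Words may be empty, and need not be $Y$-words, unless we say otherwise. Hidden Markov measures are ergodic. Hence two of them coincide as soon as some probability measure on one-sided sequences is absolutely continuous with respect to both.

A \emph{diamond} is a pair of distinct paths with the same label, the same initial state and the same terminal state. We use three known results.

\begin{lemma}[{\cite[Sections 8.1 and 9.1]{LM}}]\label{lem:LM}
A presentation is finite-to-one if and only if it has no diamond. Its degree is then the minimum, over all $Y$-words $w$ and all times, of the number of states that the paths labelled $w$ occupy at that time.
\end{lemma}

\begin{lemma}[Tuncel \cite{Tun}; see also {\cite[Section 4]{Yoo}}]\label{lem:Tuncel}
Under a finite-to-one factor code between irreducible SFTs, a Markov measure has exactly one invariant lift, and this lift is Markov.
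\end{lemma}

\begin{lemma}[Levitzki; see {\cite[Section 2.1]{RR}}]\label{lem:Lev}
In a multiplicative semigroup of nilpotent $d\times d$ matrices, every product of $d$ elements is zero.
\end{lemma}

Let $\rank_\nu(w)$ be the rank of the infinite matrix $(\nu[uwt])_{u,t}$. If the paths labelled $w$ occupy only $d$ states at some time, then summing over these states shows that $\rank_\nu(w)\le d$. So Lemma~\ref{lem:LM} gives
\begin{equation}\label{eq:rank}
\deg\nu\ \ge\ \min\{\rank_\nu(w): w \text{ is a $Y$-word}\}.
\end{equation}

\begin{definition}
The \emph{pattern} of a nonnegative matrix $A$ is the relation $\{(p,q):A_{pq}>0\}$. The pattern of a word $w$ is that of $M(w)$. Patterns are multiplied as relations. A nonempty word is \emph{idempotent} if its pattern is.
\end{definition}

Let $e$ be an idempotent pattern. A state $s$ is \emph{recurrent} for $e$ if $(s,s)\in e$. Since $e=e^{n+2}$, the pigeonhole principle gives
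\begin{equation}\label{eq:route}
(p,q)\in e\ \Longrightarrow\ (p,s),(s,q)\in e\ \text{ for some recurrent } s.
\end{equation}
After reordering the states, the matrices of pattern $e$ are block triangular, and each diagonal block is either strictly positive or a $1\times1$ zero block.

Let $\alpha$ be a nonnegative row and $\beta$ a nonnegative column such that $e$ meets $\supp\alpha\times\supp\beta$. Call a state \emph{relevant} if it lies on an $e$-walk, possibly of length zero, from $\supp\alpha$ to $\supp\beta$. Restriction to the relevant states is multiplicative on matrices $A$ of pattern $e$, and it does not change $\alpha\beta$ or $\alpha A\beta$. Let $\rho(A)$ be the spectral radius of the restriction of $A$. It depends on $\alpha$ and $\beta$ only through their supports.

\begin{lemma}\label{lem:growth}
In this situation, let $A$ have pattern $e$, and let each of $B,B'$ have pattern $e$ or be the identity. Then the ratio of consecutive terms of $k\mapsto\alpha BA^kB'\beta$ tends to $\rho(A)>0$.
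\end{lemma}
\begin{proof}
Restrict to the relevant states. By \eqref{eq:route} there is a positive diagonal block, so $\rho=\rho(A)>0$. By Perron's theorem, $\rho$ is the only eigenvalue of modulus $\rho$. The sequence is therefore $(q(k)+o(1))\rho^k$ for a polynomial $q$. If $s$ lies in a block with Perron root $\rho$, the sequence is at least $(\alpha BA)_s(A^{k-2})_{ss}(AB'\beta)_s$, which is at least a positive multiple of $\rho^k$. So $q\ne0$.
\end{proof}

\begin{definition}\label{def:geom}
Let $\alpha,\beta$ be nonnegative. The function $g(w)=\alpha M(w)\beta$ is \emph{geometric} if
\begin{equation}\label{eq:geom}
g(uv^nt)\,g(uv^{n+2}t)=g(uv^{n+1}t)^2
\end{equation}
for all words $u,t$ and all idempotent words $v$.
\end{definition}

The numbers $g(uv^kt)$, $k\ge1$, are all zero or all positive. Replacing $t$ by $v^kt$, we see that \eqref{eq:geom} makes them a geometric progression for $k\ge n$. It is enough to know this for large $k$. Indeed, the nilpotent part of an $n\times n$ matrix $A$ vanishes in $A^n$, so an equality $\alpha A^k\beta=C\theta^k$ with $\theta>0$ that holds for large $k$ holds for all $k\ge n$.

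\section{Decomposition of presentations}
\label{sec:dec}

Fix a presentation of $\nu$. The patterns of nonempty words form a finite semigroup $T$. It has a nonzero idempotent because the graph has a cycle. Order the idempotents by $e\le e'$ when $ee'=e'e=e$. Fix a minimal nonzero idempotent $\varepsilon$ and a nonempty word $z$ of pattern $\varepsilon$.

The next lemma is a matrix form of the unique routing and separation properties of minimal transition blocks, which are due to Allahbakhshi, Hong and Jung \cite{AHJ}. We include a proof in our notation.

\begin{lemma}\label{lem:sheets}
There are pairwise disjoint sets $I_1,\dots,I_c$ and pairwise disjoint sets $F_1,\dots,F_c$ of states with the following properties.
\begin{enumerate}
\item $\varepsilon=\bigcup_j I_j\times F_j$, and $F_i$ meets $I_j$ if and only if $i=j$.
\item For each word $u$, the set of pairs $(i,j)$ such that some path labelled $u$ goes from $F_i$ to $I_j$ is either empty or the graph of a permutation $\tau_u$.
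\item If $\tau_u$ and $\tau_{u'}$ are defined, then $\tau_{uz^ku'}=\tau_{u'}\circ\tau_u$ for $k\ge1$. The permutations $\tau_u$ form a transitive group $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The finite monoid $\varepsilon T\varepsilon$ has no nonzero idempotent other than $\varepsilon$, so each of its elements is nilpotent or a unit. Let $\tau$ be a nonzero element. By \eqref{eq:route} it contains a pair $(s,s')$ of states recurrent for $\varepsilon$. By irreducibility some $\tau'\in\varepsilon T\varepsilon$ contains $(s',s)$. Then $\tau\tau'$ is not nilpotent, so $\tau$ is a unit.

Suppose that $s,s'$ are recurrent and $(s,s')\in\varepsilon$. Choose $\tau'\in\varepsilon T\varepsilon$ containing $(s',s)$. As $\tau'=\varepsilon\tau'$ also contains $(s,s)$, all positive powers of $\tau'$ contain $(s',s)$, and one of them is $\varepsilon$. So $\varepsilon$ is an equivalence relation on the recurrent states. Choose representatives $s_1,\dots,s_c$ and put
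\[ I_j=\{p:(p,s_j)\in\varepsilon\},\qquad F_j=\{q:(s_j,q)\in\varepsilon\}. \]
Then (1) follows from \eqref{eq:route}. Also by \eqref{eq:route}, the map $\tau\mapsto\{(i,j):(s_i,s_j)\in\tau\}$ is multiplicative on $\varepsilon T\varepsilon$. It sends $\varepsilon$ to the identity, hence units to permutations. Applying it to the pattern of $zuz$ gives (2) and (3), with transitivity coming from irreducibility.

Finally, if $p\in I_i\cap I_j$, then (2) applied to a path from $s_1$ to $p$ gives $i=j$. The sets $F_j$ are disjoint for the symmetric reason.
\end{proof}

We call the indices $1,\dots,c$ \emph{sheets}. They play the role of the transition classes.

\begin{remark}\label{rem:class}
By \cite{AQ}, the class degree is the least number of states through which all paths with some fixed $Y$-word as label can be rerouted at a fixed time, keeping their endpoints. This number is $c$. Paths labelled $zz$ can be rerouted through $\{s_1,\dots,s_c\}$ at the middle. Conversely, any $Y$-word occurs in a word $u$ for which $\tau_u$ is defined. Choose a path labelled $u$ from $F_i$ to $I_{\tau_u(i)}$ for each $i$. By (2), no two of these can be rerouted through a common state.
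\end{remark}

Write $M(z)=E_1+\dots+E_c$, where $E_j$ has pattern $I_j\times F_j$. Then $E_iE_j=0$ for $i\ne j$. The nonzero eigenvalues of $E_j$ are those of its positive block on $I_j\cap F_j$. So there are $\rho_j>0$, a nonnegative row $x_j$ with support $F_j$, and a nonnegative column $y_j$ with support $I_j$, such that
\begin{equation}\label{eq:perron}
\rho_j^{-k}E_j^k\to y_jx_j,\qquad x_j\one=x_jy_j=1 .
\end{equation}
We also have $x_jM(z)=\rho_jx_j$ and $M(z)y_j=\rho_jy_j$.

\begin{definition}
The \emph{sheet weights} $g_{ij}$ and the \emph{predictions} $f_j$ are
\[ g_{ij}(w)=x_iM(w)y_j,\qquad f_j(w)=x_jM(w)\one . \]
\end{definition}

Thus $g_{ij}(w)>0$ exactly when $\tau_w(i)=j$. Each $f_j$ defines a probability measure on one-sided sequences that is bounded by a multiple of $\nu$.

Yoo's intermediate shift records the sheet at each occurrence of a fixed word. We propagate this record backwards to all times, which makes the intermediate shift an SFT. We also allow sheets to be grouped together.

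Let $J$ be a set of sheets whose images under $G$ partition the sheets. A singleton is an example. Put $I_J=\bigcup_{j\in J}I_j$ and $y_J=\sum_{j\in J}y_j$. For a set $U$ of states, let $t\cdot U$ be the set of initial states of the paths labelled $t$ that end in $U$. Let $K$ be the graph whose vertices are the nonempty sets $t\cdot I_J$, with an edge labelled $a$ from $U$ to $U'$ when $U=a\cdot U'$. For each vertex $U$, put
\[ W_U=\spn\{M(t)y_J:\ t\cdot I_J=U\}. \]
The spanning vectors have support $U$, and $M(a)W_{U'}\subset W_{a\cdot U'}$ along every edge.

\begin{lemma}\label{lem:lift}
With this notation the following hold.
\begin{enumerate}
\item $z\cdot I_J=I_J$. For every vertex $U$, the set $z\cdot U$ is empty or equal to $I_{J'}$ for an image $J'$ of $J$ under $G$.
\item There are nonnegative vectors $h_U\in W_U$ with support $U$ such that
\[ h_U=\sum_{a,U':\ a\cdot U'=U}M(a)h_{U'},\qquad \sum_Uh_U=\one. \]
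\item The edge shift $\widetilde Y$ of $K$ is irreducible, and its labelling $\pi_2:\widetilde Y\to Y$ is finite-to-one. There is a fully supported hidden Markov measure $\widetilde\nu$ on $\widetilde Y$, with $\pi_2\widetilde\nu=\nu$, that gives mass $\lambda M(w)h_U$ to the path labelled $w$ ending at $U$.
\end{enumerate}
\end{lemma}
\[
\begin{tikzcd}
\widehat X,\widehat\mu \ar[r,"\pi_1"] \ar[d] & \widetilde Y,\widetilde\nu \ar[d,"\pi_2"]\\
X,\mu \ar[r,"\pi"] & Y,\nu
\end{tikzcd}
\]
\begin{proof}
Lemma~\ref{lem:sheets}(1) gives $z\cdot I_j=I_j$. By Lemma~\ref{lem:sheets}(2), the set $zt\cdot I_J$ is empty or equal to $I_{\tau_t^{-1}J}$. This proves (1).

Form a graph on the pairs $(p,U)$ with $p\in U$. For each edge labelled $a$ from $p$ to $p'$ and each vertex $U'\ni p'$, draw an edge from $(p,a\cdot U')$ to $(p',U')$ with weight $M(a)_{pp'}$. Let $\widehat X$ be its edge shift and $\widehat P$ its weight matrix.

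This graph is irreducible. From $(p,t\cdot I_J)$, some path labelled $tz$ leads to $(s_j,I_J)$ with $j\in J$. Conversely, let $j\in J$ and $(p,U)$ be given, and let $u$ label a path from $s_j$ to $p$. Then $zu$ labels a path from $(s_j,zu\cdot U)$ to $(p,U)$. Since $zu\cdot U$ contains $s_j$, it equals $I_J$ by (1).

Each edge into $p'$ has exactly one lift ending at $(p',U')$. So $(p,U)\mapsto\lambda_p$ is a positive left eigenvector of $\widehat P$ with eigenvalue one. Let $b$ be the column that equals $y_J$ over $I_J$ and vanishes over the other vertices of $K$. The component of $\widehat P^kb$ over $U$ lies in $W_U$. The Ces\`aro averages of these vectors converge to a strictly positive fixed vector $(h_U)$. The sum $\sum_Uh_U$ is fixed by $P$, so we can scale it to be $\one$. This proves (2).

The transition probabilities $M(a)_{pp'}h_{U'}(p')/h_U(p)$ define a Markov measure $\widehat\mu$ on $\widehat X$, with stationary vector $\lambda_ph_U(p)$. Its projection $\widetilde\nu$ to $\widetilde Y$ has the stated masses, and summing over $U$ gives $\pi_2\widetilde\nu=\nu$. A path in $K$ is determined by its label and its terminal vertex, so $\pi_2$ is finite-to-one.
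\end{proof}

\section{Sheet weights of measures of finite degree}
\label{sec:nec}

We first move finiteness of the degree across the finite-to-one part of a decomposition.

\begin{lemma}\label{lem:ext}
Let $\pi_2:\widetilde Y\to Y$ be a finite-to-one factor code between irreducible sofic shifts. Let $\widetilde\nu$ be a fully supported hidden Markov measure on $\widetilde Y$. If $\nu=\pi_2\widetilde\nu$ has finite degree, then so does $\widetilde\nu$.
\end{lemma}
\begin{proof}
Let $X'\to Y$ be a finite-to-one code that sends a Markov measure $\mu'$ to $\nu$. Let $R\to\widetilde Y$ be a finite-to-one cover by an irreducible SFT, and let $\eta_0$ be an ergodic lift of $\widetilde\nu$ to $R$. The relatively independent joining of $\eta_0$ and $\mu'$ over $\nu$ lives on the fiber product $R\times_YX'$, which is an SFT. Almost every ergodic component of this joining has the same two marginals. Choose such a component $\eta$. It is carried by an irreducible component $Z$ of the fiber product.

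The projection $Z\to X'$ is onto because $\mu'$ has full support. It is finite-to-one because $R\to Y$ is. By Lemma~\ref{lem:Tuncel}, $\eta$ is Markov. The code $Z\to R\to\widetilde Y$ sends $\eta$ to $\widetilde\nu$, and it is finite-to-one because $X'\to Y$ and $R\to\widetilde Y$ are.
\end{proof}

\begin{lemma}\label{lem:nec}
If $\deg\nu<\infty$, then every sheet weight $g_{ij}$ is geometric.
\end{lemma}
\begin{proof}
It suffices to treat $g_{ii}$. Indeed, if $\tau_{w'}(j)=i$, then
\[ \rho_j^{-k}g_{ii}(wz^kw')\to g_{ij}(w)g_{ji}(w') \]
with $g_{ji}(w')>0$, and \eqref{eq:geom} passes to the limit.

Apply Lemma~\ref{lem:lift} with $J=\{i\}$, and write $h=h_{I_i}$. By Lemma~\ref{lem:ext}, $\widetilde\nu$ is a finite-to-one image of a Markov chain. Recode this chain so that its states and edges determine vertices and edges of $K$, and label its edges through $\pi_2$. We obtain a presentation $M'$ without diamonds, say with $n'$ states, such that
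\begin{equation}\label{eq:two}
\lambda M(w)h=\lambda'M'(w)\beta'\qquad\text{for all } w .
\end{equation}
Here $\beta'$ is the indicator of the states over $I_i$.

Fix words $u,t$ and an idempotent word $v$, and put $w_k=uv^kt$. We may assume that $g_{ii}(w_k)>0$ for $k\ge1$, so that $\tau_{w_k}$ fixes $i$. For each $l\ge1$, Lemma~\ref{lem:sheets} and \eqref{eq:perron} give
\begin{equation}\label{eq:power}
\frac{\lambda M\bigl(z^m(w_kz^m)^l\bigr)h}{\rho_i^{m(l+1)}}
=\frac{\lambda E_i^m\bigl(M(w_k)E_i^m\bigr)^lh}{\rho_i^{m(l+1)}}
\ \xrightarrow[m\to\infty]{}\ (\lambda y_i)(x_ih)\,g_{ii}(w_k)^l ,
\end{equation}
and the constant $(\lambda y_i)(x_ih)$ is positive.

Choose $N$ such that $M'(v^N)$ has an idempotent pattern. Suppose that a path of $M'$ labelled $z^m(w_Nz^m)^l$ joins $p$ to $q$. By \eqref{eq:route}, each of its $l$ segments labelled $v^N$ can be replaced by a segment labelled $v^{Nk}$, $k\ge2$, that goes $k-2$ times around a loop. As there are no diamonds, the result is the only path from $p$ to $q$ with its label. So each entry of $M'(z^m(w_{Nk}z^m)^l)$, as a function of $k\ge2$, has the form $C\theta^k$ with $C\ge0$. The base $\theta$ is a product of $l$ positive diagonal entries of $M'(v^N)$, so it lies in a finite set that does not depend on $m$.

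Sequences $\theta^k$ with distinct bases are linearly independent. It now follows from \eqref{eq:two} and \eqref{eq:power} that, for every $l$, the sequence $g_{ii}(w_{Nk})^l$, $k\ge2$, is a positive combination of at most $(n')^2$ such sequences. If two distinct bases occurred for $l=1$, then at least $l+1$ would occur in the $l$th power. Hence $g_{ii}(w_{Nk})$ is a geometric progression for $k\ge2$.

Replacing $t$ by $v^bt$ shows that $g_{ii}(w_k)$ is eventually a geometric progression on each residue class modulo $N$. By Lemma~\ref{lem:growth}, its consecutive ratios tend to some $\rho>0$. So $\rho^{-k}g_{ii}(w_k)$ is eventually periodic, with consecutive ratios tending to one. It is therefore eventually constant.
\end{proof}

\section{Presentations of least degree}
\label{sec:main}

For the converse we need three lemmas. The first says that $z^n$ erases everything about the past except the sheet. Put
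\[ \mathcal R=\spn\{x_iM(u)\},\qquad \mathcal C=\spn\{M(t)y_j\}, \]
where $i,j$ range over the sheets and $u,t$ over all words. Taking Ces\`aro limits of powers of $P$ shows that $\lambda\in\mathcal R$ and $\one\in\mathcal C$. Both spaces are invariant under the matrices $M(a)$. They are also invariant under each $E_l$, since $x_iM(u)E_l$ is $0$ or $x_iM(uz)$, and likewise for columns.

\begin{lemma}\label{lem:renew}
Suppose that all sheet weights are geometric. Then
\[ \alpha E_l^n\beta=\rho_l^n(\alpha y_l)(x_l\beta)\qquad(\alpha\in\mathcal R,\ \beta\in\mathcal C). \]
\end{lemma}
\begin{proof}
We may take $\alpha=x_iM(u)$ and $\beta=M(t)y_j$. Both sides vanish unless $\tau_u(i)=l$ and $\tau_t(l)=j$. In that case $\alpha E_l^k\beta=g_{ij}(uz^kt)$. This is a geometric progression for $k\ge n$, and it is asymptotic to $\rho_l^k(\alpha y_l)(x_l\beta)$.
\end{proof}

Call two sheets \emph{equivalent} if they have the same prediction, and let $r$ be the number of equivalence classes.

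\begin{lemma}\label{lem:classes}
Suppose that all sheet weights are geometric.
\begin{enumerate}
\item The group $G$ permutes the equivalence classes, so $r$ divides $c$. If $J$ is a class, then $x_iM(t)y_J$ depends on $i$ only through its class.
\item The minimum of $\rank_\nu(w)$ over all $Y$-words $w$ is $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\omega_i(u)=f_i(uz^n)$. This vanishes if $\tau_u$ is not defined. If $\tau_u(i)=l$, then Lemma~\ref{lem:renew} gives
\begin{equation}\label{eq:cocycle}
\omega_i(u)=\rho_l^ng_{il}(u)>0,\qquad f_i(uz^nt)=\omega_i(u)f_l(t).
\end{equation}
So $f_i$ and $u$ determine $f_l$. They then determine $\rho_l=f_l(z)$ and $g_{il}(u)$. Since $G$ is transitive, this proves (1).

Call $u$ \emph{pure} if $\tau_u$ is the identity. The pure words form a semigroup under $(u,u')\mapsto uz^nu'$. By \eqref{eq:cocycle}, each $\omega_i$ is a homomorphism from this semigroup to the positive reals. Equivalent sheets give the same homomorphism, and we claim the converse.

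Suppose that $\omega_i=\omega_j$ on pure words. If $\tau_u=\tau$ and $\tau_{u'}=\tau^{-1}$, then $uz^nu'$ is pure, so
\[ \omega_i(u)/\omega_j(u)=\omega_{\tau(j)}(u')/\omega_{\tau(i)}(u') . \]
Thus $f_i(uz^n)/f_j(uz^n)$ is a function $\theta(\tau_u)$ of $\tau_u$ alone, with $\theta(\mathrm{id})=1$. Choose a $Y$-word $z^nu_1z^n\cdots u_lz^n$ such that the partial products of $\tau_{u_1},\dots,\tau_{u_l}$ exhaust $G$. Under $f_j$, almost every sequence $a_1a_2\cdots$ contains this word infinitely often. During each occurrence, the ratio $f_i(a_1\cdots a_k)/f_j(a_1\cdots a_k)$ takes every value of $\theta$. But this ratio is a nonnegative supermartingale, so it converges almost surely. Hence $\theta=1$, and $f_i,f_j$ agree on all words ending in $z^n$. Up to a $\nu$-null set, any cylinder is a disjoint union of cylinders of such words. So $f_i=f_j$, as claimed.

There are thus exactly $r$ distinct homomorphisms $\omega_j$, and they are linearly independent by Dedekind's lemma. Any $Y$-word $w$ occurs in a pure word $w'$. For pure $u,t$,
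\[ \nu[z^nuz^nw'z^ntz^n]=\sum_j\rho_j^n(\lambda y_j)\,\omega_j(w')\,\omega_j(u)\,\omega_j(t). \]
The coefficient of each $\omega_j(u)\omega_j(t)$ is positive, so $\rank_\nu(w)\ge r$. On the other hand, $\nu[uz^nt]=\sum_j\rho_j^n(\lambda M(u)y_j)f_j(t)$ for all $u,t$, so $\rank_\nu(z^n)\le r$.
\end{proof}

Condition \eqref{eq:geom} concerns the powers of one word. The next lemma uses positivity to control products of different words with a common pattern. Let $m=2^n$.

\begin{lemma}\label{lem:delete}
Let $g(w)=\alpha M(w)\beta$ be geometric, and let $e$ be an idempotent pattern that meets $\supp\alpha\times\supp\beta$. Let $v$ be a nonempty word of pattern $e$, and let $v_-,v_+$ each be a concatenation of $m$ such words. Then
\[ g(v_-vv_+)=\kappa\, g(v_-v_+),\qquad \kappa=\frac{\rho(M(v_-vv_+))}{\rho(M(v_-v_+))}. \]
In particular, $\kappa>0$ depends on $\alpha$ and $\beta$ only through their supports.
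\end{lemma}
\begin{proof}
Restrict to the relevant states, and let $\mathcal S$ be the semigroup of matrices of nonempty words of pattern $e$. Let $V$ be the span of the rows $\alpha B$, modulo those of its elements that annihilate every column $B'\beta$. Here $B$ and $B'$ range over $\mathcal S$ and the identity. Then $\mathcal S$ acts on $V$. Since $g$ is geometric, Lemma~\ref{lem:growth} gives
\begin{equation}\label{eq:minpoly}
A^n\bigl(A-\rho(A)\bigr)=0\quad\text{on } V\qquad(A\in\mathcal S).
\end{equation}

We claim that the number $d$ of nonzero eigenvalues of $A$ on $V$, counted with multiplicity, does not depend on $A$. By the Jordan--H\"older theorem, each composition factor of $V$ is a composition factor of the action of $\mathcal S$ on one diagonal block. Zero blocks contribute nothing to $d$, so consider a positive block with a fixed composition series. The Perron root of $A$ on this block is simple and strictly dominant, so it belongs to exactly one factor. This factor is the same for all $A\in\mathcal S$. Indeed, along the segment between two elements of $\mathcal S$ the block stays positive, the series stays invariant, and the spectral radii on the factors vary continuously.

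The other eigenvalues of the block have modulus less than $\rho(A)$. By \eqref{eq:minpoly}, those of them that occur in $V$ are zero. So a composition factor of $V$ contributes $1$ to $d$ if it carries the Perron root of its block, and $0$ otherwise. This proves the claim.

Every element of $\mathcal S$ is therefore nilpotent on $\bigwedge^{d+1}V$, a space of dimension at most $m$. By Lemma~\ref{lem:Lev}, a product of $m$ elements has rank at most $d$ on $V$. Every element has rank at least $d$. Hence $M(v_-vv_+)$ and $M(v_-v_+)$ both have rank $d$ on $V$, the same kernel as $M(v_-)$, and the same image as $M(v_+)$. By \eqref{eq:minpoly}, an element $A$ of rank $d$ acts as $\rho(A)$ times the projection onto its image along its kernel. The two operators are thus proportional, with ratio $\kappa$.
\end{proof}

We can now answer both questions of Boyle and Petersen.

\begin{theorem}\label{thm:main}
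Let $\nu$ be a hidden Markov measure. Take any presentation of $\nu$, and any $\varepsilon$ and $z$ as in Section~\ref{sec:dec}. Then $\deg\nu$ is finite if and only if all sheet weights $g_{ij}$ are geometric. In that case
\[ \deg\nu=\#\{f_1,\dots,f_c\}=\min\{\rank_\nu(w): w\text{ is a $Y$-word}\}. \]
This number divides the class degree $c$ of the presentation, and it is attained by the Markov chain $D$ constructed below.
\end{theorem}
\begin{proof}
Necessity is Lemma~\ref{lem:nec}. Suppose that the sheet weights are geometric. By \eqref{eq:rank}, Lemma~\ref{lem:classes} and Remark~\ref{rem:class}, it is enough to construct a presentation of $\nu$ of degree at most $r$. Let $J$ be the equivalence class of the sheet $1$. By Lemma~\ref{lem:classes}(1), we may apply Lemma~\ref{lem:lift} to $J$.

\medskip
\textbf{Stage 1}. We define $D$.

Let $U$ be a vertex of $K$ and $u$ a word with $x_1M(u)h_U>0$. Write $[u,U]$ for the pair $(U,\xi)$, where $\xi$ is the linear functional
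\[ \xi(\beta)=\frac{x_1M(u)\beta}{x_1M(u)h_U}\qquad(\beta\in W_U). \]
These pairs are the states of $D$. Different words may give the same state. For each letter $a$ and each vertex $U'$ with $a\cdot U'=U$, draw an edge labelled $a$
\[ \text{from } [u,U]\text{ to }[ua,U'],\quad\text{with probability } \xi(M(a)h_{U'}), \]
provided that this number is positive. The edge depends only on $(U,\xi)$, $a$ and $U'$, because $M(a)W_{U'}\subset W_U$. By Lemma~\ref{lem:lift}(2), the probabilities leaving a state sum to $\xi(h_U)=1$.

Suppose that $w\cdot U'=U$. By induction, there is a path labelled $w$ from $[u,U]$ to a state over $U'$ exactly when $\xi(M(w)h_{U'})>0$. This number is its probability, and it ends at $[uw,U']$.

\medskip
\textbf{Stage 2}. The chain $D$ is finite.

By Ramsey's theorem, every sufficiently long word contains $2m+1$ consecutive nonempty factors with a common idempotent pattern $e$. So a state with a long word has the form $[u'v_-vv_+u'',U]$, with $v_-,v,v_+$ as in Lemma~\ref{lem:delete}. For a word $t$ with $t\cdot I_J=U$, put
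\[ \alpha=x_1M(u'),\qquad \beta=M(u''t)y_J . \]
The support of $\beta$ is $u''\cdot U$, whatever the choice of $t$. The pattern $e$ meets $\supp\alpha\times\supp\beta$, since we started from a state.

The function $\sum_{j\in J}g_{1j}$ is geometric, because at most one summand is nonzero on words of a given pattern. Hence $w\mapsto\alpha M(w)\beta$ is geometric. Lemma~\ref{lem:delete} now gives a single $\kappa>0$ such that
\[ x_1M(u'v_-vv_+u'')=\kappa\,x_1M(u'v_-v_+u'')\quad\text{on } W_U . \]
So deleting $v$ does not change the state. Every state therefore comes from a word of bounded length.

\medskip
\textbf{Stage 3}. The chain $D$ is irreducible and presents $\nu$.

Let $o$ be the state over $I_J$ given by the empty word, and let $[u,U]$ be any state. Since $u\cdot U$ meets $F_1$, the set $zu\cdot U$ contains $I_1$, so it equals $I_J$. As $x_1M(z)=\rho_1x_1$, the word $zu$ labels a path from $o$ to $[u,U]$.

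For the way back, write $U=t\cdot I_J$. Then $x_1M(ut)y_J>0$, so $l=\tau_{ut}(1)$ lies in $J$. By Lemma~\ref{lem:renew}, $x_1M(utz^n)$ is a positive multiple of $x_l$ on $\mathcal C$. By Lemma~\ref{lem:classes}(1), $x_l=x_1$ on $W_{I_J}$. So $tz^n$ labels a path from $[u,U]$ to $o$.

Started at $o$, the chain emits a word $w$ with probability at most $f_1(w)/(x_1h_{I_J})$. Its output law from $o$ is therefore absolutely continuous with respect to $\nu$. It is also absolutely continuous with respect to the measure presented by $D$, so that measure is $\nu$.

\medskip
\textbf{Stage 4}. The chain $D$ has degree at most $r$.

Along a path of $D$, the sets $U$ are determined by the label and the terminal state. The functionals are then determined by the initial state. So $D$ has no diamond.

Consider a path labelled $z^{n+1}$, and let $(U,\xi)$ be its state after $z^n$. By Lemma~\ref{lem:lift}(1), $U=I_{J'}$ for an equivalence class $J'$. By Lemma~\ref{lem:renew}, $\xi$ is proportional to the restriction of a single $x_l$. We have $l\in J'$, because $x_lh_U>0$. By Lemma~\ref{lem:classes}(1), the restriction of $x_l$ to $W_U$ is the same for all $l\in J'$. So at most $r$ states are possible at this time, and Lemma~\ref{lem:LM} completes the proof.
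\end{proof}

Recall that Yoo's theorem \cite{Yoo} writes any factor code on an irreducible SFT as $\pi_2\circ\pi_1$, where $\pi_1$ has class degree one and $\pi_2$ is finite-to-one. In those terms our criterion reads as follows.

\begin{corollary}
Let $\pi=\pi_2\circ\pi_1$ be any such decomposition, and let $\mu$ be a Markov measure. Then $\pi\mu$ has finite degree if and only if $\pi_1\mu$ has degree one.
\end{corollary}
\begin{proof}
If $\pi\mu$ has finite degree, then so does $\pi_1\mu$, by Lemma~\ref{lem:ext}. Its degree divides $1$ by Theorem~\ref{thm:main}. The converse follows by composing with $\pi_2$.
\end{proof}

We recover the two examples in \cite{BP}. For Blackwell's measure we may take $z=ba$. There is one sheet, the word $b$ is idempotent, and $g_{11}(b^ka)=(2^k+2)/3^{k+1}$. This is not a geometric progression, so the degree is infinite. Walters' measure is the law of the sums modulo $2$ of consecutive terms of a Bernoulli sequence with parameter $p$. Here we may take $z=0$. The two sheets are the two hidden symbols, and their predictions agree only for $p=1/2$. The degree is two for all other $p$.

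\section{Computing the degree}
\label{sec:comp}

The word $z$ may be exponentially long, and the vectors $x_j,y_j$ need not be rational. We first remove these vectors from the criterion. Let $\Delta_j$ be the diagonal indicator matrix of $I_j$, so that $E_j^n=\Delta_jM(z)^n$. Put
\[ \widehat g_{ij}(w)=\lambda E_i^nM(w)E_j^n\one . \]

\begin{lemma}\label{lem:rational}
All $g_{ij}$ are geometric if and only if all $\widehat g_{ij}$ are. In that case $f_i=f_j$ if and only if
\begin{equation}\label{eq:same}
\bigl(\lambda E_i^nM(t)\one\bigr)\bigl(\lambda E_j^n\one\bigr)=\bigl(\lambda E_j^nM(t)\one\bigr)\bigl(\lambda E_i^n\one\bigr)\quad\text{for all } t .
\end{equation}
For fixed $\varepsilon$, neither condition depends on the choice of $z$.
\end{lemma}
\begin{proof}
If the $g_{ij}$ are geometric, then Lemma~\ref{lem:renew} shows that $\widehat g_{ij}$ is a positive multiple of $g_{ij}$. It also shows that $f_i(t)=\lambda E_i^nM(t)\one/\lambda E_i^n\one$, which gives \eqref{eq:same}.

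Conversely, suppose that the $\widehat g_{ij}$ are geometric. The sequence $\lambda E_i^kM(w)E_j^n\one$ is then zero, or eventually a geometric progression with ratio $\rho_i$. By the observation after Definition~\ref{def:geom}, the same holds for all $k\ge n$. Arguing likewise on the right, we get $\widehat g_{ij}(z^kwz^k)=(\rho_i\rho_j)^k\widehat g_{ij}(w)$ for all $k\ge0$. Letting $k\to\infty$ shows that $\widehat g_{ij}$ is again a positive multiple of $g_{ij}$.

The first condition is independent of $z$ by Theorem~\ref{thm:main}. If $z'$ is another word of pattern $\varepsilon$, its predictions are $f_i'(t)=\lim_kf_i((z')^kt)/f_i((z')^k)$. So $f_i=f_j$ implies $f_i'=f_j'$.
\end{proof}

\begin{corollary}
Fix an irreducible labelled graph. The positive transition probabilities for which the presented measure has finite degree form a real algebraic subset of the parameter space. This subset is the whole space, or else it is closed, nowhere dense and of Lebesgue measure zero.
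\end{corollary}
\begin{proof}
The word $z$, the sets $I_j$ and the idempotent words depend only on the graph, and $\lambda$ is a rational function of the parameters. So the identities \eqref{eq:geom} for the $\widehat g_{ij}$ become polynomial equations after clearing denominators.
\end{proof}

\begin{theorem}\label{thm:pspace}
Given a presentation with rational entries, $\deg\nu\in\{1,2,\dots,\infty\}$ can be computed in polynomial space. Deciding whether $\deg\nu=1$ is PSPACE-complete, and it remains PSPACE-hard when $\deg\nu$ is known to be $1$ or $2$.
\end{theorem}
\begin{proof}
\textbf{Stage 1}. We prove the upper bound.

Membership in $T$ can be tested in polynomial space, by guessing a word letter by letter and applying Savitch's theorem. So we can find $\varepsilon$ and the sets $I_j$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:rational}, it remains to test, for each pair $i,j$, the identities \eqref{eq:geom} for $\widehat g_{ij}$ and the identities \eqref{eq:same}. We may test them for all $z$ of pattern $\varepsilon$ at once.

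The difference of the two sides of \eqref{eq:geom} is a fixed linear functional of
\[ M(z)^{\otimes4n}\otimes M(u)^{\otimes2}\otimes M(v)^{\otimes(2n+2)}\otimes M(t)^{\otimes2}. \]
Write $z,u,v,t$ in four disjoint copies of the alphabet. A weighted automaton of dimension $n^{O(n)}$ maintains this tensor, each letter acting on its own factor, and applies the functional at the end. A deterministic automaton with $2^{O(n^2)}$ states checks the conditions on $z$ and $v$. Their product has exponential size, and each of its entries is computable in polynomial space. The identities hold exactly when this product computes the zero function. The same applies to \eqref{eq:same}.

Whether a weighted automaton over $\mathbb Q$ computes zero is decidable in NC \cite{Tze,KMOWW}, hence in space polylogarithmic in its size. Recomputing entries on demand gives an algorithm in polynomial space.

\medskip
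\textbf{Stage 2}. We prove the lower bound.

It is PSPACE-complete to decide whether complete deterministic automata $\mathcal A_1,\dots,\mathcal A_k$ over $\{0,1\}$ accept a common word \cite{Koz}. We may assume that all their states are reachable and that $\mathcal A_1$ accepts every word. Build a chain from their states and three new states $p,p',q$, using five new letters $\mathtt s,\mathtt x,\mathtt b,\mathtt y,\mathtt n$.
\begin{itemize}
\item From $p$, emit $\mathtt s$ and stay, or emit $\mathtt x$ and go to $q$, or emit $\mathtt b$ and go to $p'$, each with probability $1/3$.
\item From $p'$, emit $0$ or $1$ and stay, each with probability $1/3$, or emit $\mathtt y$ or $\mathtt n$ and go to $p$, each with probability $1/6$.
\item From $q$, emit $\mathtt s$ and stay with probability $1/2$, or emit $\mathtt x$ and go to $p$ with probability $1/4$. Otherwise emit $\mathtt b$ and go to the initial state of a uniformly chosen $\mathcal A_i$.
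\item From a state of $\mathcal A_i$, emit $0$ or $1$ and follow $\mathcal A_i$, each with probability $1/3$. Otherwise go to $q$, emitting $\mathtt y$ if the state is accepting and $\mathtt n$ if it is not.
\end{itemize}
This is a presentation of polynomial size. Let $\nu$ be its measure.

There is a second presentation of $\nu$. Replace the $\mathcal A_i$ by the reachable part of their product, and split the exit probability $1/3$ between $\mathtt y$ and $\mathtt n$ according to the fraction of accepting coordinates. The output law from $p$ is unchanged. Edges leaving a common state now have distinct labels, so there is no diamond. Only $p$ and $q$ can follow $\mathtt s$, so $\deg\nu\le2$. If all $\mathcal A_i$ accept $u$, then only $p$ can follow $\mathtt b u\mathtt n$, so $\deg\nu=1$.

Suppose that no word is accepted by all $\mathcal A_i$. Then every word $\mathtt b u\mathtt y$ or $\mathtt b u\mathtt n$, with $u\in\{0,1\}^*$, labels a loop at $p$ and a loop at $q$. Any $Y$-word occurs in a concatenation $w$ of such words and the letters $\mathtt s,\mathtt x$, in which $\mathtt x$ appears an even number of times. For $i,j\ge1$,
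\[ \nu[\mathtt s^iw\mathtt s^j]=C\,3^{-i-j}+C'\,2^{-i-j}\qquad\text{with } C,C'>0 . \]
So every $Y$-word has rank at least two, and $\deg\nu=2$ by \eqref{eq:rank}.
\end{proof}

When the degree is finite and the data are algebraic, the chain $D$ can be computed by exploring its edges from $o$ until no new state appears. Since a finite-to-one code preserves entropy, this also gives a finite formula for the entropy of $\nu$.

Two quantitative points are left open. Our bound on the number of states of $D$ comes from Ramsey's theorem, and we do not know the true size of a smallest presentation of least degree. Also, the lower bound in Theorem~\ref{thm:pspace} separates degree one from degree two. We do not know whether finiteness of the degree alone can be decided in polynomial time.

\begin{thebibliography}{99}

\bibitem{AHJ} M. Allahbakhshi, S. Hong and U. Jung, \emph{Structure of transition classes for factor codes on shifts of finite type}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 2353--2370.

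\bibitem{AQ} M. Allahbakhshi and A. Quas, \emph{Class degree and relative maximal entropy}, Trans. Amer. Math. Soc. \textbf{365} (2013), 1347--1368.

\bibitem{BJGMP} M.-P. B\'eal, V. Jug\'e, E. Gilburg, J. Mairesse and D. Perrin, \emph{Sofic measures}, arXiv:2604.11212.

\bibitem{BS1} J. Bell and D. Smertnig, \emph{Noncommutative rational P\'olya series}, Selecta Math. \textbf{27} (2021); arXiv:1906.07271.

\bibitem{BS2} J. Bell and D. Smertnig, \emph{Computing the linear hull: Deciding Deterministic? and Unambiguous? for weighted automata over fields}, Proc. LICS 2023; arXiv:2209.02260.

\bibitem{Bla} D. Blackwell, \emph{The entropy of functions of finite-state Markov chains}, Trans. First Prague Conference on Information Theory, 1957, 13--20.

\bibitem{BP} M. Boyle and K. Petersen, \emph{Hidden Markov processes in the context of symbolic dynamics}, London Math. Soc. Lecture Note Ser. \textbf{385}, Cambridge Univ. Press, 2011; numbering as in arXiv:0907.1858.

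\bibitem{JMP} I. Jecker, F. Mazowiecki and D. Purser, \emph{Determinisation and unambiguisation of polynomially-ambiguous rational weighted automata}, Proc. LICS 2024; arXiv:2310.02204.

\bibitem{KMOWW} S. Kiefer, A. Murawski, J. Ouaknine, B. Wachter and J. Worrell, \emph{On the complexity of equivalence and minimisation for $\mathbb Q$-weighted automata}, Log. Methods Comput. Sci. \textbf{9} (2013).

\bibitem{Koz} D. Kozen, \emph{Lower bounds for natural proof systems}, Proc. FOCS 1977, 254--266.

\bibitem{LM} D. Lind and B. Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge Univ. Press, 1995.

\bibitem{MPW} B. Marcus, K. Petersen and S. Williams, \emph{Transmission rates and factors of Markov chains}, Contemp. Math. \textbf{26} (1984), 279--293.

\bibitem{PS} A. Puch and D. Smertnig, \emph{Factoring through monomial representations: arithmetic characterizations and ambiguity of weighted automata}, arXiv:2410.03444.

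\bibitem{RR} H. Radjavi and P. Rosenthal, \emph{Simultaneous triangularization}, Springer, 2000.

\bibitem{Sch} M.-P. Sch\"utzenberger, \emph{A remark on finite transducers}, Information and Control \textbf{4} (1961), 185--196.

\bibitem{Tun} S. Tuncel, \emph{Conditional pressure and coding}, Israel J. Math. \textbf{39} (1981), 101--112.

\bibitem{Tze} W.-G. Tzeng, \emph{On path equivalence of nondeterministic finite automata}, Inform. Process. Lett. \textbf{58} (1996), 43--46.

\bibitem{Yoo} J. Yoo, \emph{Decomposition of infinite-to-one factor codes and uniqueness of relative equilibrium states}, J. Mod. Dyn. \textbf{13} (2018); arXiv:1705.00448.

\end{thebibliography}

\end{document}
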